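\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{question}[prop]{Question}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\rG{\mathrm{G}}
\newcommand\rH{\mathrm{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cI{\mathcal{I}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\Mat{\mathrm{Mat}}

\begin{document}
\title[Approximation with prime numerators]{Diophantine approximation with prime numerators and prescribed denominators on classical groups}
\author{Claude}
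\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a classical group of sufficiently large rank every point of the real identity component can be approximated, at a polynomial rate, by rational points with a prescribed denominator all of whose numerators are primes times constant factors. The factors equal $1$ when there is no local obstruction. The group may be anisotropic; in particular, the result applies to compact orthogonal and unitary groups.
\end{abstract}

\maketitle

\section{Introduction}

We study how well the real points of an algebraic group can be approximated by rational points which have a given denominator and whose numerators are primes. Problems of this kind are hard already on the line. It is not known whether, for some $\alpha>1$ and every irrational $x>0$, there are infinitely many pairs of primes $u,v$ with $|x-u/v|\le v^{-\alpha}$.

Gorodnik and Kadyrov \cite{GK} treated simply connected semisimple groups, with primes relaxed to almost primes. Given distinct irreducible polynomials $f_1,\dots,f_t$ on a split group, they approximate each real point to within $n^{-\alpha}$ by a rational point $z$ of any large admissible denominator $n$, such that $f_1(z)\cdots f_t(z)$ has at most $r$ prime factors in $\Z[1/n]$. For other groups they confine the prime divisors of $n$ to a finite set. (For approximation with no condition on the numerators, see \cite{Gu,GGN}.) Their $r$ comes from a sieve and is far larger than $t$. The conjecture of Bourgain, Gamburd and Sarnak \cite{BGS} suggests that $r=t$ should be attainable unless congruences prevent it. For the matrix entries this leads to

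\begin{question}
{\it Can every real point of a semisimple group, for example every rotation, be approximated by rational points with a prescribed denominator and with all numerators prime?}
\end{question}

Prime points on groups and related varieties were found by Nevo and Sarnak \cite{NS} and by Horesh and Nevo \cite{HN}, who proved Zariski density of prime matrices with a given determinant, Pfaffian, and so on. These equations are linear in some of the variables, so Vinogradov's method applies. A compact group, however, contains no line. The circle method for prime solutions \cite{CM} requires many more variables than equations, whereas $\mathrm{SO}_N$ is cut out by $N(N+1)/2$ quadrics in $N^2$ variables. We show that the answer is nevertheless positive, up to local obstructions, for classical groups of large rank.

Let $D$ be a $\Q$-algebra of finite dimension $d$ with an involution $a\mapsto\bar a$ which preserves no proper nonzero ideal. For a matrix $X$ over $D$ we write $X^*=\bar X^{T}$. Fix $J=J^*\in\mathrm{GL}_N(D)$, put $h(v,w)=v^*Jw$, and let $\rG$ be the derived group of the identity component of the $\Q$-group $\{z:z^*Jz=J\}$. The main examples are:
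\begin{itemize}
\item $\mathrm{SO}(J)$, of any signature, for $D=\Q$;
\item $\mathrm{SU}(J)$, of any signature, for a quadratic field $D$;
\item $\mathrm{SL}_N$, embedded by $g\mapsto(g,(g^{-1})^T)$, for $D=\Q\times\Q$ and $J=I$;
\item $\mathrm{Sp}_{2N}$, for $D=\Mat_2(\Q)$ with the adjugate involution and $J=I$.
\end{itemize}
We assume that $D^N$ contains at least $N/3$ orthonormal vectors. For large $N$ this is only a normalisation (see Remark \ref{r:norm}); in the first two examples it holds for $J$ or for $-J$.

Let $\iota:\tilde\rG\to\rG$ be the simply connected cover, and for a field $\mathbb{F}\supset\Q$ put $\rG(\mathbb{F})^+=\iota(\tilde\rG(\mathbb{F}))$. This is all of $\rG(\mathbb{F})$ except in the orthogonal case, and $\rG(\R)^+$ is the identity component of $\rG(\R)$. Fix an order $\cO\subset D$ stable under the involution, with a $\Z$-basis $\omega_1,\dots,\omega_d$. The \emph{coordinates} $z_\tau$ of a matrix $z$, where $\tau=(i,j,l)$, are defined by $z_{ij}=\sum_l z_{(i,j,l)}\omega_l$. For $z\in\rG(\Q)$, their least common denominator is denoted by $\mathrm{den}(z)$.

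\begin{thm}\label{t:main}
For every $d$ there is $N_0$ such that the following holds when $N\ge N_0$. There exist $\alpha>0$, $q\in\N$ and $c_\tau\in\N$ such that for every $x\in\rG(\R)^+$ and every $n\ge n_0(x)$ coprime to $q$, there is $z\in\rG(\Q)$ with
\begin{align*}
&\|x-z\|\le n^{-\alpha},\qquad \mathrm{den}(z)=n,\\
&nz_\tau=\pm c_\tau p_\tau\quad\text{for all $\tau$},
\end{align*}
where the $p_\tau$ are distinct primes. One threshold $n_0$ serves for all $x$ in a given bounded set. If for every prime $p$ some point of $\rG(\Q_p)^+$ has all its coordinates in $\Z_p^\times$, then all $c_\tau$ may be taken equal to $1$.
\end{thm}

Suppose that the last condition holds, and let $n$ run over the powers of a prime $p\nmid q$. Then the points of $\rG(\Z[1/p])$ whose coordinates are all prime in $\Z[1/p]$ are Zariski dense. This is the $S$-arithmetic form of the conjecture of \cite{BGS} for the product of the coordinates. In two cases we make the local conditions explicit.

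\begin{thm}\label{t:ex}
For all sufficiently large $N$ there is $\alpha>0$ with the following properties.
\begin{enumerate}
\item[(i)] Let $N$ be a power of $4$, and let $x$ be a rotation of $\R^N$. For every large prime $n$ there is a matrix $P$ whose entries are, up to sign, distinct primes, such that
$$P^TP=Nn^2I\quad\text{and}\quad \big\|x-P/(n\sqrt N)\big\|\le n^{-\alpha}.$$
\item[(ii)] Let $x\in\mathrm{SL}_N(\R)$. For every large prime $n$ there is $z\in\mathrm{SL}_N(\Q)$ with $\|x-z\|\le n^{-\alpha}$ such that, up to sign, $N-1$ entries of $nz$ are twice a prime and all the others are prime.
\end{enumerate}
\end{thm}

The count in (ii) is optimal, because a matrix which is invertible modulo $2$ has at most one row without even entries. Gorodnik and Kadyrov began from the question whether points with prime denominators and $r$-prime numerators are dense in $\mathrm{SL}_N(\R)$. For large $N$, counting prime factors entry by entry, the least such $r$ is therefore $2$.

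\begin{remark}
In contrast with \cite{GK}, we treat only the coordinate functions, and we exclude finitely many primes from $n$. The number $N_0$ given by the proof is very large, and groups of small rank are not covered.
\end{remark}

The new ingredient is a family of rational points near $x$, all of denominator $n$, which is an affine image of a product of spheres and in which different coordinates depend on different sets of spheres. The spectral gap is used to place this family near $x$. The Gowers uniformity of the primes in short intervals, in the quantitative form due to Ter\"av\"ainen \cite{Te}, is used to find a prime point in it.

\section{Initial set-up}\label{s:setup}

The letter $p$ is reserved for primes, and $N$ is always large in terms of $d$. We write $\cI$ for the set of indices $\tau$, and $t=|\cI|=dN^2$. For matrices over $D$, $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_p$ is the $p$-adic maximum norm of the coordinates. A matrix $X$ is \emph{integral at $p$} if $\|X\|_p\le1$. Given a finite set $S$ of primes, an \emph{$S$-number} is a positive integer whose prime factors lie in $S$. It is \emph{sufficiently divisible} if it is divisible by a high power of each $p\in S$.

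\begin{remark}\label{r:norm}
Let $c=\bar c\in D$ be invertible. Replacing $J$ by $c^{-1}J$ and the involution by $a\mapsto c^{-1}\bar ac$ does not change $\rG$. By weak approximation we can choose $c$ so that, at each real place where $h$ has a signature, the rank one form $\langle c\rangle$ is definite, of the sign which predominates in $h$. By the Hasse principle for hermitian forms \cite[Ch.~10]{Sch}, $h$ then contains $\lceil N/3\rceil$ orthogonal copies of $\langle c\rangle$. These give orthonormal vectors for the new form.
\end{remark}

\begin{lem}\label{l:unit}
Let $\mathbb{F}$ be $\Q$, $\R$ or $\Q_p$. Every $\mathbb{F}$-subspace of $D^N\otimes\mathbb{F}$ of codimension at most $N/10$ contains a vector $v$ with $h(v,v)=1$. For $\mathbb{F}=\R$, it can be chosen in a fixed bounded set.
\end{lem}

\begin{proof}
On the $\mathbb{F}$-span of $\lceil N/3\rceil$ fixed orthonormal vectors, $h(v,v)$ is a sum of squares. Its restriction to the intersection with the given subspace has rank at least $N/3-2N/10\ge4$, and is positive definite if $\mathbb{F}\subset\R$. Such a form represents $1$; over $\Q$ this follows from the Hasse--Minkowski theorem.
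\end{proof}

\subsection*{Blocks}
Split $\{1,\dots,N\}$ into $100d$ classes of size at most $\lceil N/(100d)\rceil$. Take a union of one or two classes, and divide it into two sets $P,Q$, in either order, according to the value of one binary digit. This gives a family $\mathcal{P}$ of $O_d(\log N)$ pairs $(P,Q)$ such that for all $i\ne i'$ some pair has $i\in P$ and $i'\in Q$. A \emph{block} is an element
$$u=\big((P_u,Q_u),(P'_u,Q'_u),l_u\big)\quad\text{of}\quad \cA:=\mathcal{P}\times\mathcal{P}\times\{1,\dots,d\}.$$
For $\tau=(i,j,l)$ we set
$$\cA_\tau=\{u\in\cA:\ i\in P_u,\ j\in P'_u,\ l=l_u\}.$$
Then $|\cA_\tau|\ge2$, and
\begin{equation}\label{e:sep}
\text{if $(i',j')\ne(i,j)$, then $i'\in Q_u$ or $j'\in Q'_u$ for some $u\in\cA_\tau$.}
\end{equation}

Put $k=8|\cA|=O_d(\log^2N)$. A \emph{frame} is an $N\times k$ matrix over $D$, or over $D\otimes\mathbb{F}$, whose columns are indexed by the pairs $a=(u,m)$ with $u\in\cA$ and $0\le m\le7$. We order these pairs arbitrarily. For $a=(u,m)$ we define the $D$-submodules
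\begin{align*}
L_a&=\{v\in D^N:\ v_i=0\text{ for }i\in P_u\cup Q_u\},\\
L'_a&=\{w\in D^N:\ (Jw)_j=0\text{ for }j\in P'_u\cup Q'_u\}.
\end{align*}
Each has codimension at most $N/50+2d$ over $\Q$. We also define frames $V^\circ=(v_a^\circ)$ and $W^\circ=(w^\circ_a)$ by
\begin{equation}\label{e:circ}
(v^\circ_{u,1})_i=\omega_{l_u}\ \text{ for } i\in P_u,\qquad (Jw^\circ_{u,0})_j=1\ \text{ for } j\in P'_u,
\end{equation}
all other entries of $V^\circ$ and $JW^\circ$ being zero.

\subsection*{Auxiliary vectors}
Let $D_0=\{a\in D:\bar a=a\}$ and $d_0=\dim D_0$. Squaring is a local diffeomorphism of $D_0\otimes\R$ at $1$. Hence there are $\sigma_1,\dots,\sigma_{d_0}\in D_0$ whose squares form a basis of $D_0$ in which $1$ has positive coordinates. Dividing the $\sigma_i$ by an integer, we may assume that $\cO\cap D_0\subset\sum_i\Z\sigma_i^2$.

We fix an orthonormal system in $D^N$, orthogonal to all the $v_a^\circ$ and $w_a^\circ$, which consists of
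\begin{itemize}
\item for each $a$, vectors $e_a$, $f_a$ and $s_{a,i,j}$ ($1\le i\le d_0$, $1\le j\le4$) in $L_a\cap L'_a$;
\item for each $a<b$, vectors $s_{ab}$ and $s'_{ab}$ in $L_a\cap L'_a\cap L_b\cap L'_b$.
\end{itemize}
They can be chosen one at a time by Lemma \ref{l:unit}, since each is subject to at most $4(N/50+2d)+O_d(k^2)\le N/10$ linear conditions. Let $\cT$ be their $D$-span, and let $E=(e_a)$ and $F=(f_a)$.

If $X$ is an $N\times r$ matrix over $D\otimes\mathbb{F}$ with $r\ge3$ and $X^*JX=cI$, where $c\in\mathbb{F}^\times$, then
$$\jmath_X(\Theta)=I+c^{-1}X(\Theta-I)X^*J$$
defines a homomorphism $\jmath_X:\mathrm{SO}_r\to\rG$ over $\mathbb{F}$. The element $\jmath_X(\Theta)$ sends $X$ to $X\Theta$ and fixes the vectors orthogonal to $X$. For an orthonormal frame $X$ orthogonal to $E$, put
\begin{equation}\label{e:gamma}
\gamma(X)=\jmath_{X-E}(-I)=I-(X-E)(X-E)^*J.
\end{equation}
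This is an involution which interchanges $X$ and $E$. It belongs to $\rG(\mathbb{F})^+$, because $\jmath_{X-E}$ lifts to $\mathrm{Spin}_k\to\tilde\rG$, and $-I$ is in the image of $\mathrm{Spin}_k(\Q)$.

Let $\rH$ be the subgroup of $\tilde\rG$ which fixes every $e_a$. Over $\C$, the pair $\rH\subset\tilde\rG$ is a product of copies of a standard pair $\mathrm{SL}_{r'}\subset\mathrm{SL}_r$, $\mathrm{Sp}_{r'}\subset\mathrm{Sp}_r$ or $\mathrm{Spin}_{r'}\subset\mathrm{Spin}_r$, with $r'$ large, and the Galois group permutes the copies transitively. So $\rH$ is simply connected and $\Q$-simple.

Finally, we fix a finite set of primes $S_0\ni2$ such that for $p\notin S_0$ the matrices $J^{\pm1}$, the $\sigma_i$ and the auxiliary vectors are integral at $p$, and
$$K_p=\{g\in\rH(\Q_p):\ \|\iota(g)\|_p\le1\}$$
is the hyperspecial subgroup $\rH(\Z_p)$ of a fixed integral model. This set will be enlarged once, in Section \ref{s:end}.

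\subsection*{Outline of the proof}
Suppose that $z_1\in\rG(\Q)$ maps a frame $W$ to a frame $V$, both with scalar Gram matrix. We can rotate the eight columns of each block of $W$ independently, by multiplication with unit octonions. This produces an affine image of a product of spheres inside $\rG$. If the entries of $V$ and $JW$ follow the pattern \eqref{e:circ}, then each sphere $u\in\cA_\tau$ moves the coordinate $z_\tau$ through a long progression of bounded step, while every other coordinate is independent of one of these spheres. The Cauchy--Schwarz inequality can then isolate $z_\tau$ from all the rest. The use of overlapping sets of variables was suggested by the designs of Nisan and Wigderson \cite{NW}, and the Cauchy--Schwarz step is the one in the generalised von Neumann theorem of Green and Tao \cite{GT}.

In Section \ref{s:av} we deduce an approximation statement for $\rH$ from the spectral gap. In Section \ref{s:frames} we construct $V$, $W$ and $z_1$. Section \ref{s:count}, which is independent of the others, detects primes in sums of independent random vectors. The results are combined in Section \ref{s:end}.

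\section{Averaging operators}\label{s:av}

Let $\mathbb{A}$ be the ring of ad\`eles. We consider the space $Y=\rH(\mathbb{A})/\rH(\Q)$, with its invariant probability measure $m_Y$, and the representation $\pi$ of $\rH(\mathbb{A})$ on $L^2(Y)$. Haar measures are normalised so that $K_p$ has volume $1$.

\begin{thm}\label{t:gap}
There is $\theta>0$ with the following property. Let $n>1$ be coprime to the primes in $S_0$, and let $B=\prod_{p|n}B_p$, where $B_p\subset\rH(\Q_p)$ is nonempty, compact and $K_p$-bi-invariant. If $\beta$ is the uniform probability measure on $B$, then
$$\Big\|\pi(\beta)f-\int_Yf\,dm_Y\Big\|_2\ll\mathrm{vol}(B)^{-\theta}\|f\|_2,\qquad f\in L^2(Y),$$
where the implied constant depends only on $\rH$.
\end{thm}

This is \cite[Th.~3.2]{GK}, which rests on property $(\tau)$ \cite{Cl}. It is stated there for congruence quotients, uniformly in the level; by strong approximation this amounts to a statement on $Y$. The sets $B_p$ in \cite{GK} are spheres for a matrix norm, but the proof bounds the averaging operator at each $p$ separately and uses only their compactness and bi-invariance. We apply the theorem by the duality argument of \cite{GGN,GK}.

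\begin{prop}\label{p:approx}
There is $\delta\in(0,1/100]$ with the following property. Fix a finite set $S\supset S_0$, and for each $p\in S$ an element $g_p$ and a compact open subgroup $K'_p$ of $\rH(\Q_p)$. Let $g_\infty$ lie in a fixed bounded subset of $\rH(\R)$. Let $n$ be sufficiently large and coprime to the primes in $S$, let $\mu\in[n^\delta,2n^\delta]$ be a prime not dividing $n$, and let $g_\mu\in\rH(\Q_\mu)$ satisfy $\|\iota(g_\mu)^{\pm1}\|_\mu\le\mu^4$. Then there is $z_0\in\iota(\rH(\Q))$ such that
$$\|z_0-\iota(g_\infty)\|\ll\mu^{-1},\quad \|z_0-\iota(g_\mu)\|_\mu\le\mu^{-4},\quad z_0\in\iota(g_pK'_p)\ \text{ for }p\in S,$$
and $nz_0$ is integral at all primes outside $S\cup\{\mu\}$.
\end{prop}

\begin{proof}
For $p\mid n$ let $B_p=\{g\in\rH(\Q_p):\|n\iota(g)\|_p\le1\}$. We first check that $\mathrm{vol}(B)\ge n^2$. Let $X$ consist of four columns of $F$. The Hamilton quaternions of norm one act on $\Q^4$ by left multiplication. Composing with $\jmath_X$ and lifting, we obtain a homomorphism $\phi:\mathrm{SL}_2(\Q_p)\to\rH(\Q_p)$ with $\|\iota(\phi(g))\|_p=\|g\|_p$. Here we use that $p$ is odd and that $X$ and $J$ are integral at $p$. If $p^j\,\|\,n$, then at least $p^{2j}$ cosets of $\mathrm{SL}_2(\Z_p)$ have norm at most $p^j$. They give distinct cosets of $K_p$ in $B_p$, which proves the claim.

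Let $K_\mu(j)=\{g\in K_\mu:\iota(g)\equiv I\bmod\mu^j\}$, let $\Omega_\infty\subset\rH(\R)$ be the ball of radius $1/\mu$ about the identity for a right-invariant Riemannian metric, and put
$$\Omega=\Omega_\infty\times\prod_{p\in S}K'_p\times K_\mu(8)\times\prod_{p\notin S\cup\{\mu\}}K_p.$$
Let $g\in\rH(\mathbb{A})$ have the given components at $\infty$, $S$ and $\mu$, and trivial components elsewhere. Let $Y_1$ and $Y_2$ be the images of $\Omega$ and $\Omega g^{-1}$ in $Y$.

Both $Y_1$ and $gY_2$ contain the image of $\Omega'=\Omega\cap g\Omega g^{-1}$. The real factor of $\Omega'$ has volume $\gg\mu^{-t}$, and its factor at $\mu$ contains $K_\mu(16)$, which has index at most $\mu^{16t}$ in $K_\mu$. Since $\rH(\Q)$ is discrete, $\Omega'$ injects into $Y$ when $\mu$ is large. Thus $m_Y(Y_i)\gg\mu^{-17t}$ for $i=1,2$.

If $bY_1\cap Y_2=\emptyset$ for all $b\in B$, then $\langle\pi(\beta)1_{Y_1},1_{Y_2}\rangle=0$, and Theorem \ref{t:gap} gives
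$$\mu^{-17t}\ll\big(m_Y(Y_1)m_Y(Y_2)\big)^{1/2}\ll n^{-2\theta}.$$
For $\delta=\min\{\theta/(10t),1/100\}$ and large $n$, this is false. Hence $\rH(\Q)$ meets $g\Omega^{-1}B\Omega$. The image under $\iota$ of any point in the intersection has the required properties.
\end{proof}

\section{Integral frames}\label{s:frames}

In this section $S\supset S_0$ is a fixed finite set of primes, $\nu$ runs over $S\cup\{\infty\}$, and $\Q_\infty=\R$.

\begin{lem}\label{l:frame}
For each $\nu$, let $\Xi_\nu$ be an orthonormal frame whose $a$-th column lies in $(L_a\cap\cT^\perp)\otimes\Q_\nu$. Let $\eta>0$, and let $M_0$ be an $S$-number which is sufficiently divisible in terms of $\eta$ and the $\Xi_p$, $p\in S$. Then for every sufficiently large integer $\mu\equiv1\bmod M_0$ there is a frame $V=(v_a)$ over $D$, integral outside $S$, such that
\begin{align*}
&V^*JV=\mu^2I,\qquad E^*JV=0,\qquad F^*JV=M_0I,\qquad v_a\in M_0v_a^\circ+L_a,\\
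&\|V-\mu\,\Xi_\infty\|\ll\mu^{3/4},\qquad \|V-\Xi_p\|_p\le\eta\ \text{ for }p\in S.
\end{align*}
This holds uniformly for bounded $\Xi_\infty$. The same is true with $L'_a$ and $w_a^\circ$ in place of $L_a$ and $v_a^\circ$.
\end{lem}

\begin{proof}
Choose an $S$-number $M_1$ such that $\|M_1v\|_p\le\eta$ for all $p\in S$ and all $v$ in the $\cO$-span of the vectors $s_{ab}$, $s'_{ab}$ and $s_{a,i,j}\sigma_i$.

Consider the frames $V_0$ over $D$ which have their $a$-th column in $L_a\cap\cT^\perp$, are integral outside $S$, and satisfy $\|V_0-\Xi_p\|_p\le|M_0|_p$ for $p\in S$. By the Chinese remainder theorem, they form a coset of a full lattice in $\prod_a(L_a\cap\cT^\perp)\otimes\R$. So we can choose one with $V_0=(\mu-\sqrt\mu)\,\Xi_\infty+O(1)$. Put
$$V_1=V_0+M_0(V^\circ+F),\qquad \Delta=M_1^{-2}(\mu^2I-V_1^*JV_1).$$
If $M_0$ is sufficiently divisible, then $\|V_1-\Xi_p\|_p\le\eta$ for $p\in S$, and $\Delta=\Delta^*$ has entries in $\cO$. Also
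$$\Delta=2M_1^{-2}\mu^{3/2}I+O(\mu).$$

We now write $\Delta$ as a Gram matrix. Let $\lambda=\lfloor\sqrt\mu\rfloor$. For $a<b$ we have $\Delta_{ab}=\lambda\beta_{ab}+\beta'_{ab}$ with $\beta_{ab},\beta'_{ab}\in\cO$ of size $O(\sqrt\mu)$. Let $X$ be the frame with columns
$$x_a=\sum_{b>a}(s_{ab}\lambda+s'_{ab})+\sum_{b<a}(s_{ba}\beta_{ba}+s'_{ba}\beta'_{ba})+\sum_{i,j}s_{a,i,j}\,\sigma_i\,m_{a,i,j},$$
where the integers $m_{a,i,j}$ remain to be chosen. Then $h(x_a,x_b)=\Delta_{ab}$ for $a<b$. The first two sums contribute to $h(x_a,x_a)$ an element of $\cO\cap D_0$ of size $O(\mu)$. Subtracting it from $\Delta_{aa}$ leaves $\sum_i n_{a,i}\sigma_i^2$ with positive integers $n_{a,i}\asymp\mu^{3/2}$, by the choice of the $\sigma_i$. By Lagrange's theorem we can solve $n_{a,i}=\sum_{j=1}^4m_{a,i,j}^2$. Then $X^*JX=\Delta$ and $\|X\|\ll\mu^{3/4}$.

The frame $X$ is orthogonal to $V_0$, $V^\circ$, $E$ and $F$, and $x_a\in L_a$. Hence $V=V_1+M_1X$ has all the required properties. The proof for $L'_a$ and $w^\circ_a$ is identical.
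\end{proof}

\begin{prop}\label{p:base}
Fix $\epsilon>0$ and $x_p\in\rG(\Q_p)^+$ for $p\in S$. There is an $S$-number $M_0$ with the following property. For every $x\in\rG(\R)^+$ and every sufficiently large $n$ coprime to the primes in $S$, there are $\mu\in\N\cap[n^\delta,2n^\delta]$, frames $V,W$ over $D$, and $z_1\in\rG(\Q)$ such that
\begin{enumerate}
\item[(a)] $z_1W=V$ and $W^*JW=\mu^2I$;
\item[(b)] $v_a\in M_0v^\circ_a+L_a$ and $w_a\in M_0w^\circ_a+L'_a$ for all $a$;
\item[(c)] $V$, $W$ and $nz_1$ are integral outside $S$;
\item[(d)] $\|V\|,\|W\|\ll\mu$ and $\|z_1-x\|\ll\mu^{-1/4}$;
\item[(e)] $\|V\|_p,\|W\|_p\ll1$ and $\|z_1-x_p\|_p\le\epsilon$ for $p\in S$.
\end{enumerate}
This holds uniformly for bounded $x$.
\end{prop}

\begin{proof}
Put $x_\infty=x$. By Lemma \ref{l:unit}, for each $\nu$ we can choose, column by column, an orthonormal frame $\Xi_\nu$ whose $a$-th column lies in
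$$\big((L'_a\cap\cT^\perp)\otimes\Q_\nu\big)\cap x_\nu^{-1}\big((L_a\cap\cT^\perp)\otimes\Q_\nu\big),$$
with $\Xi_\infty$ bounded. Let $\eta$ be small and let $M_0$ be sufficiently divisible; in particular, $4\mid M_0$. By the prime number theorem in progressions, there is a prime $\mu\equiv1\bmod M_0$ in $[n^\delta,2n^\delta]$ which does not divide $n$. Lemma \ref{l:frame} gives a frame $V$ from the frames $x_\nu\Xi_\nu$, and its second version gives a frame $W$ from the frames $\Xi_\nu$.

Put $\gamma_V=\gamma(V/\mu)$ and $\gamma_W=\gamma(W/\mu)$. By \eqref{e:gamma}, $\mu^2\gamma_V$ and $\mu^2\gamma_W$ are integral outside $S$. We look for $z_1$ in the form
$$z_1=\gamma_Vz_0\gamma_W,\qquad z_0\in\iota(\rH(\Q)),$$
which guarantees that $z_1W=V$. For each $\nu$, the element $\gamma(x_\nu\Xi_\nu)\,x_\nu\,\gamma(\Xi_\nu)$ belongs to $\rG(\Q_\nu)^+$ and fixes $E$. It therefore equals $\iota(g_\nu)$ for some $g_\nu\in\rH(\Q_\nu)$.

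We also need a target at $\mu$. Since $\mu\equiv1\bmod4$, there is $\zeta\in\Z_\mu^\times$ with $\zeta^2=\mu^2-M_0^2$. The frames
$$V'=(V-M_0F)/\zeta\quad\text{and}\quad W'=(W-M_0F)/\zeta$$
are orthonormal, integral at $\mu$, and orthogonal to $E$ and $F$. Hence the element $\kappa=\gamma(V')\gamma(W')\in\rG(\Q_\mu)^+$ and its inverse are integral at $\mu$. It fixes $F$ and maps $W'$ to $V'$, so $\kappa W=V$. It follows that $\gamma_V\kappa\gamma_W=\iota(g_\mu)$ for some $g_\mu\in\rH(\Q_\mu)$, and that $\|\iota(g_\mu)^{\pm1}\|_\mu\le\mu^4$.

Take $z_0$ from Proposition \ref{p:approx}. Then $z_1-\kappa=\gamma_V(z_0-\iota(g_\mu))\gamma_W$ is integral at $\mu$, and (c) follows. At the real place,
$$\gamma_V=\gamma(x\Xi_\infty)+O(\mu^{-1/4}),\qquad\gamma_W=\gamma(\Xi_\infty)+O(\mu^{-1/4}).$$
Since the elements $\gamma(\cdot)$ are involutions, this gives (d). In the same way (e) holds, provided that $\eta$, $|M_0|_p$ and the groups $K'_p$ were chosen small enough in terms of $\epsilon$, the $x_p$ and the $\Xi_p$.
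\end{proof}

\section{Counting estimates}\label{s:count}

For $r\ge2$ and a finitely supported $f:\Z\to\R$, the Gowers norm is defined by
$$\|f\|_{U^r}^{2^r}=\sum_{m\in\Z}\ \sum_{\mathbf{h}\in\Z^r}\ \prod_{\mathbf{e}\in\{0,1\}^r}f(m+\mathbf{e}\cdot\mathbf{h}).$$
For an interval $I$ we put $\|f\|_{U^r(I)}=\|f1_I\|_{U^r}/\|1_I\|_{U^r}$. Let $\Lambda$ be the von Mangoldt function, extended evenly to $\Z$ with $\Lambda(0)=0$, and let
$$\Lambda_\ell(m)=\prod_{p\le\ell}\frac{p}{p-1}1_{p\nmid m}.$$
The following theorem of Ter\"av\"ainen \cite[Th.~1.1]{Te} builds on \cite{GT,GTZ,MSTT,Le,LSS}.

\begin{thm}\label{t:ter}
For $r\ge2$ there is $c>0$ such that for $X^{2/3}\le T\le X$ and $2\le\ell\le\exp((\log X)^{1/10})$,
$$\|\Lambda-\tilde\Lambda_\ell\|_{U^r((X,X+T])}\ll_r\ell^{-2^{-r-2}}+\exp(-(\log X)^c).$$
Here $\tilde\Lambda_\ell(m)=\Lambda_\ell(m)(1-\chi(m)m^{\beta-1})$ if a real primitive character $\chi$ of conductor at most $\ell$ has a Siegel zero $\beta$ of level $\ell$, and $\tilde\Lambda_\ell=\Lambda_\ell$ otherwise.
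\end{thm}

We use it in the following form. For fixed $A>0$ and large $X$, if $2\le\ell\le(\log X)^A$ and $I\subset[-X,X]$ is an interval of length at least $X^{0.7}$, then
\begin{equation}\label{e:gowers}
\|\Lambda-\Lambda_\ell\|_{U^r(I)}\ll_{r,A}\ell^{-2^{-r-2}}.
\end{equation}
To see this, cut $I$ at $0$ and at the points $\pm2^j$. By the trivial bound, the pieces shorter than $X^{2/3}$ contribute a negative power of $X$. On the other pieces $I'$ we apply Theorem \ref{t:ter}, noting that $|m|^{\beta-1}\ll_A\exp(-\sqrt{\log X})$ by Siegel's theorem. The triangle inequality now gives \eqref{e:gowers}, because $\|1_{I'}\|_{U^r}\asymp|I'|^{(r+1)/2^r}$, and so $\sum_{I'}\|1_{I'}\|_{U^r}\ll_r\|1_I\|_{U^r}$.

\begin{prop}\label{p:primes}
For every $C\ge1$ there is $\ell_0=\ell_0(C,|\cA|,t)$ with the following property. For $\tau\in\cI$, fix $q_\tau\in\N$ divisible by all primes up to $\ell_0$. Let $X$ be sufficiently large, and let $X^{3/4}\le T\le X$. Let $y_u$, $u\in\cA$, be independent random variables with finitely many values, and let
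$$Z_\tau=b_\tau+\sum_{u\in\cA}Z_{\tau,u}(y_u),\qquad\tau\in\cI,$$
where all terms are integers and the $b_\tau$ are constants. Suppose that for every $\tau$:
\begin{enumerate}
\item[(i)] we always have $|Z_\tau|\le X$ and $\gcd(Z_\tau,q_\tau)=1$;
\item[(ii)] for $u\in\cA_\tau$, the variable $Z_{\tau,u}/q_\tau$ is an integer in $[-T,T]$, and takes each value with probability at most $C/T$;
\item[(iii)] for every $\tau'\ne\tau$ there is $u\in\cA_\tau$ with $Z_{\tau',u}=0$ identically.
\end{enumerate}
Then the $|Z_\tau|$ are distinct primes with probability $\gg(\log X)^{-t}$.
\end{prop}

\begin{proof}
Fix $\tau$, and put $r=|\cA_\tau|$. For $\Phi:\Z\to\R$ let
$$\|\Phi\|_\tau=\sup_b\|\Phi(b+q_\tau\,\cdot\,)\|_{U^r([-rT,rT])},$$
where $b$ runs over the integers coprime to $q_\tau$ with $|b|\le X+q_\tau rT$. We first show that for any functions $\Phi_{\tau'}$,
\begin{equation}\label{e:vn}
\Big|\E\prod_{\tau'\in\cI}\Phi_{\tau'}(Z_{\tau'})\Big|\ll_{C,r}\|\Phi_\tau\|_\tau\prod_{\tau'\ne\tau}\ \max_{|m|\le X}|\Phi_{\tau'}(m)|.
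\end{equation}
We may assume that the maxima equal $1$. Fix the $y_u$ with $u\notin\cA_\tau$. Then $Z_\tau=b+q_\tau(\xi_1+\dots+\xi_r)$, where $b$ is as above and the $\xi_i$ are the independent variables in (ii). By (iii), the other factors can be grouped into $r$ functions, each of which is independent of one of the $y_u$, $u\in\cA_\tau$. Put $f=\Phi_\tau(b+q_\tau\,\cdot\,)1_{[-rT,rT]}$. After $r$ applications of the Cauchy--Schwarz inequality (see \cite[App.~B]{GT}), the $2^r$-th power of the average is at most
$$\E\prod_{\mathbf{e}\in\{0,1\}^r}f\big(\xi_1^{(e_1)}+\dots+\xi_r^{(e_r)}\big),$$
where $\xi_i^{(0)}$ and $\xi_i^{(1)}$ are independent copies of $\xi_i$. When one pair $\xi_i^{(0)},\xi_i^{(1)}$ is fixed, the average over the other variables is an average of squares, since $r\ge2$. So the expression can only increase when the law of $\xi_i$ is replaced by a larger measure. We embed $[-rT,rT]$ in $\Z/L\Z$ with $L=\lceil10rT\rceil$, and replace each law in turn by $C/T$ times the counting measure on $\Z/L\Z$. The result is $(C/T)^{2r}L^{r-1}\|f\|_{U^r}^{2^r}\ll\|\Phi_\tau\|_\tau^{2^r}$, which proves \eqref{e:vn}.

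We now pass from the constant function to $\Lambda$ through a sequence of Cram\'er models, compared as in \cite{TT}. Put $\ell_j=\ell_0^{2^j}$ and
$$\Phi_{\tau,j}(m)=\prod_{p\le\ell_j,\ p\nmid q_\tau}\frac{p}{p-1}1_{p\nmid m},\qquad \Phi_{\tau,\infty}=\frac{\varphi(q_\tau)}{q_\tau}\Lambda,$$
and let $\Sigma_j=\E\prod_\tau\Phi_{\tau,j}(Z_\tau)$. Then $\Sigma_0=1$ and $\Phi_{\tau,j}\ll\log\ell_j$. We write $c=2^{-|\cA|-2}$ and $\epsilon_j=(\log\ell_j)^t\ell_j^{-c}$.

First let $j$ be fixed and $X\to\infty$. The function $\Phi_{\tau,j+1}-\Phi_{\tau,j}$ has a fixed period coprime to $q_\tau$. Expanding the Gowers norm and using the Chinese remainder theorem, we see that $\|\Phi_{\tau,j+1}-\Phi_{\tau,j}\|_\tau^{2^r}$ tends to
$$\prod_{p\le\ell_j,\ p\nmid q_\tau}\beta_p(\{0,1\}^r)\sum_{\mathcal{E}\subset\{0,1\}^r}(-1)^{|\mathcal{E}|}\prod_{\ell_j<p\le\ell_{j+1},\ p\nmid q_\tau}\beta_p(\mathcal{E}).$$
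Here $\beta_p(\mathcal{E})$ is the mean of $\prod_{\mathbf{e}\in\mathcal{E}}\frac{p}{p-1}1_{m+\mathbf{e}\cdot\mathbf{h}\ne0}$ over $(m,\mathbf{h})\in(\Z/p\Z)^{r+1}$. The forms $m+\mathbf{e}\cdot\mathbf{h}$ are pairwise independent, so $\beta_p(\mathcal{E})=1+O_r(p^{-2})$ by inclusion--exclusion. Hence the limit is $O_r(1/\ell_j)$. Changing one factor at a time and using \eqref{e:vn}, we obtain
\begin{equation}\label{e:small}
|\Sigma_{j+1}-\Sigma_j|\le C_1\epsilon_j+o(1),
\end{equation}
where $C_1$ depends only on $C$, $|\cA|$ and $t$. We choose $\ell_0$ so that $C_1\sum_{j\ge0}\epsilon_j\le1/4$.

Next, let $j_2$ be the first index with $\ell_{j_2}\ge(\log X)^{(t+1)/c}$. Suppose that $j\le j_2$ and $\ell_j\ge\max_\tau q_\tau$. On the integers coprime to $q_\tau$ we then have $\Phi_{\tau,j}=\varphi(q_\tau)q_\tau^{-1}\Lambda_{\ell_j}$. The indicator of a residue class is an average of additive characters, and multiplication by a character preserves Gowers norms. Therefore \eqref{e:gowers} gives $\|\Phi_{\tau,\infty}-\Phi_{\tau,j}\|_\tau\ll\ell_j^{-c}$, where the constant may now depend on the $q_\tau$. By \eqref{e:vn},
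\begin{equation}\label{e:large}
|\Sigma_{j+1}-\Sigma_j|\le C_2\epsilon_j\ \text{ for such $j<j_2$},\qquad|\Sigma_\infty-\Sigma_{j_2}|\ll(\log X)^{-1},
\end{equation}
with $C_2$ independent of $j$ and $X$. Fix $j_1$ with $\ell_{j_1}\ge\max_\tau q_\tau$ and $C_2\sum_{j\ge j_1}\epsilon_j\le1/4$. Using \eqref{e:small} for $j<j_1$ and \eqref{e:large} for $j\ge j_1$, we conclude that $\Sigma_\infty\ge1/2-o(1)$.

Thus all the $|Z_\tau|$ are prime powers with probability $\gg(\log X)^{-t}$. By (ii), $Z_\tau$ takes any given value with probability at most $C/T$, so proper prime powers occur with probability $O(X^{1/2}/T)$. By (ii) and (iii), $\Prob(|Z_\tau|=|Z_{\tau'}|)\le2C/T$ for $\tau\ne\tau'$. Both are negligible, and the proposition follows.
\end{proof}

\section{Completion of the proof}\label{s:end}

For $s\ge5$, the number of representations of $R\in\N$ as a sum of $s$ squares is $\asymp_s R^{s/2-1}$ (see \cite{Gr}). Using this for $s=6$ and $s=7$, we find an absolute constant $C$ such that a uniformly random point $y$ of the sphere $\mathcal{S}_R=\{y\in\Z^7:|y|^2=R\}$ satisfies
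\begin{equation}\label{e:flat}
\Prob(y_1=m)\le CR^{-1/2}\quad\text{for all }m\in\Z.
\end{equation}
We add to $S_0$ all primes up to the number $\ell_0$ given by Proposition \ref{p:primes} for this $C$. Both theorems of the Introduction follow from the next statement, in which the $p$-adic position of $z$ is also prescribed.

\begin{thm}\label{t:precise}
Let $\alpha=\delta/5$, with $\delta$ as in Proposition \ref{p:approx}. Let $S\supset S_0$ be a finite set of primes, let $\epsilon>0$, and for $p\in S$ let $x_p\in\rG(\Q_p)^+$ have nonzero coordinates $x_{p,\tau}$. Put $c_\tau=\prod_{p\in S}|x_{p,\tau}|_p^{-1}$. Then for every bounded subset of $\rG(\R)^+$ there is $n_0$ such that, for every $x$ in this subset and every $n\ge n_0$ coprime to the primes in $S$, there is $z\in\rG(\Q)$ with
\begin{align*}
&\|x-z\|\le n^{-\alpha},\qquad\|x_p-z\|_p\le\epsilon\ \text{ for }p\in S,\\
&nz_\tau=\pm c_\tau p_\tau\quad\text{for all $\tau$},
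\end{align*}
where the $p_\tau$ are distinct primes not dividing $n$.
\end{thm}

\begin{proof}
We may assume that $\epsilon<|x_{p,\tau}|_p$ for all $p\in S$ and all $\tau$. Take $M_0$, $\mu$, $V$, $W$ and $z_1$ from Proposition \ref{p:base}, and let $M$ be a fixed, sufficiently divisible $S$-number. Put
$$m=\lfloor n^{4/5}\rfloor,\qquad y_0=n-\mu^4M^2m,\qquad R=m(2n-\mu^4M^2m).$$
Since $\mu\le2n^{1/100}$, we have $R\asymp n^{9/5}$. Moreover,
\begin{equation}\label{e:pyth}
y_0^2+\mu^4M^2R=n^2.
\end{equation}

For $y\in\Z^7$, let $\rho(y)$ be the matrix of left multiplication by the imaginary octonion $y$ in the standard basis, with rows and columns numbered $0,\dots,7$. It is integral and skew-symmetric, $\rho(y)^T\rho(y)=|y|^2I$, and $\rho(y)_{1,0}=y_1$. Let $y_u$, $u\in\cA$, be independent uniformly random points of $\mathcal{S}_R$. By \eqref{e:pyth},
$$\Theta_u=n^{-1}\big(y_0I+\mu^2M\rho(y_u)\big)\in\mathrm{SO}_8(\Q).$$
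Let $\Theta\in\mathrm{SO}_k(\Q)$ be the block diagonal matrix formed by the $\Theta_u$, and put $z=z_1\jmath_W(\Theta)\in\rG(\Q)$. Writing $V_u$ and $W_u$ for the eight columns in the block $u$, and using $z_1W=V$, we obtain
\begin{equation}\label{e:z}
nz=nz_1-\mu^2M^2m\,VW^*J+M\sum_{u\in\cA}\Psi_u,\qquad\Psi_u=V_u\,\rho(y_u)\,(JW_u)^*.
\end{equation}

Every value of $z$ is a good approximation. Indeed, by Proposition \ref{p:base}(d),
$$\|z-x\|\ll\mu^{-1/4}+n^{-1}\big(\mu^4m+\mu^2\sqrt R\big)\ll n^{-\delta/4},$$
so $\|z-x\|\le n^{-\alpha}$ for large $n$. By part (e) and the choice of $M$, we have $\|z-x_p\|_p\le\epsilon$ for $p\in S$, and hence $|z_\tau|_p=|x_{p,\tau}|_p$. By part (c), $nz$ is integral outside $S$. It follows that
$$Z_\tau:=nz_\tau/c_\tau$$
is an integer of size $O(n)$ which is coprime to the primes in $S$.

We apply Proposition \ref{p:primes} with $T=\sqrt R\asymp n^{9/10}$, with $X$ a suitable constant multiple of $n$, and with
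$$Z_{\tau,u}=M(\Psi_u)_\tau/c_\tau,\qquad q_\tau=MM_0^2/c_\tau.$$
Since $M$ is sufficiently divisible, the $Z_{\tau,u}$ are integers, and $q_\tau$ is an $S$-number divisible by every prime in $S$. By \eqref{e:z}, $Z_\tau-\sum_uZ_{\tau,u}$ is constant. This verifies (i). To check the other conditions, we note that
$$(\Psi_u)_{ij}=\sum_{0\le b,b'\le7}(v_{u,b})_i\ \rho(y_u)_{b,b'}\ \overline{(Jw_{u,b'})_j}.$$
Proposition \ref{p:base}(b) and \eqref{e:circ} therefore give
\begin{equation}\label{e:entries}
(\Psi_u)_{ij}=\begin{cases}M_0^2\,(y_u)_1\,\omega_{l_u}&\text{if $i\in P_u$ and $j\in P'_u$,}\\ 0&\text{if $i\in Q_u$ or $j\in Q'_u$.}\end{cases}
\end{equation}
For $u\in\cA_\tau$, the first line shows that $Z_{\tau,u}=q_\tau(y_u)_1$, so (ii) follows from \eqref{e:flat}. Now let $\tau=(i,j,l)$ and $\tau'=(i',j',l')$ be different. If $(i',j')\ne(i,j)$, then (iii) follows from \eqref{e:sep} and the second line of \eqref{e:entries}. If $(i',j')=(i,j)$, then $l'\ne l$, and the first line shows that $Z_{\tau',u}=0$ for every $u\in\cA_\tau$.

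Hence the $|Z_\tau|$ are distinct primes with probability $\gg(\log n)^{-t}$. The probability that one of them equals a prime divisor of $n$ is $O(T^{-1}\log n)$, which is smaller. So some value of $z$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The simple modules of $\Mat_N(D)\otimes\C$ are irreducible and pairwise inequivalent as representations of $\rG$. By Burnside's theorem, $\rG(\C)$ spans this algebra, so no coordinate vanishes identically on $\rG$. The subgroup $\rG(\Q_p)^+$ is open in $\rG(\Q_p)$, and each of its nonempty open subsets is Zariski dense in $\rG$. Every such subset therefore contains a point with nonzero coordinates.

In particular, for $p\in S_0$ we can choose such a point $x_p$ integral at $p$. We apply Theorem \ref{t:precise} with $S=S_0$, and put $q=\prod_{p\in S_0}p$. The $c_\tau$ are $S_0$-numbers, so the numerators $c_\tau p_\tau$ are integers coprime to $n$, and $\mathrm{den}(z)=n$. If the $x_p$ can be chosen with unit coordinates, then all $c_\tau=1$.
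\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
(i) Let $N=4^s$ with $s\ge2$. The reflection of $\Q^4$ in the vector $(1,1,1,1)$ has entries $\pm1/2$, so its $s$-th tensor power $A$ has entries $\pm N^{-1/2}$. The matrix $A$ is a product of $s4^{s-1}$ reflections in vectors of length $2$, and hence lies in $\mathrm{SO}_N(\Q)^+$. We apply Theorem \ref{t:precise} with $S=S_0$ and $x_p=A$, so that $c_\tau=N^{-1/2}$, and take $P=n\sqrt N\,z$.

(ii) Let $A$ have entries $A_{ii}=2$ for $2\le i\le N$, and all other entries equal to $1$. Subtracting the first row from the others shows that $\det A=1$. We apply Theorem \ref{t:precise} with $D=\Q\times\Q$ and $S=S_0$, choosing $x_p$ with nonzero coordinates and close to $(A,(A^{-1})^T)$. The factor $c_\tau$ attached to the $(i,j)$ entry of the first component is then $A_{ij}$, as required.
\end{proof}

\end{document}
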